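# Optimal angular dependence and global Strichartz estimates for the Dirac equation on spherically symmetric manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cacciafesta and de Suzzoni proved local-in-time weighted Strichartz estimates for the Dirac equation on spherically symmetric manifolds, with a loss in the angular momentum $n$. We determine the order of the best constant for every metric in their class, in every dimension $d\ge3$. We also prove global-in-time estimates, with no smallness or curvature assumption, on a class containing all spherically symmetric Cartan–Hadamard manifolds. We identify the two obstructions to global estimates: stable trapping and, in the massive case, a low-energy threshold.

## 1. Introduction

Let $d\ge3$ and $M=(\mathbb R^d,\,dr^2+\varphi(r)^2d\omega^2)$, where $\varphi$ is smooth, odd and positive on $(0,\infty)$, with $\varphi'(0)=1$. Let $\mathcal D$ be the Dirac operator of $M$, and put
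$$H=\mathcal D+m\beta,\qquad u=e^{-itH}u_0,\qquad \|u_0\|_{H^s}=\|\langle\mathcal D\rangle^su_0\|_{L^2}.$$
For bounded scalar curvature and $0\le s\le1$, this norm is equivalent to the usual one, by the Lichnerowicz formula.

Let $\Lambda$ be the absolute value of the Dirac operator of $S^{d-1}$. Its eigenvalues are $k\in k_0+\mathbb N_0$, where $k_0=(d-1)/2$. As in [5], $\mathcal P_n$ is the sum of its eigenspaces with $k\in\{k_0+n-1,k_0+n\}$.

Throughout, $2\le p<\infty$, $2<q<\infty$, and
$$\delta=\frac12-\frac1q,\qquad \gamma=(d-1)\delta,\qquad s=d\delta-\frac1p,\qquad \sigma=\max\Big\{\frac{d-2}2\delta,\ \gamma-\frac12\Big\}.$$
Let $\mathcal C_n(I)$ be the best constant in
$$\|(\varphi/r)^\gamma u\|_{L^p(I;L^q(M))}\le \mathcal C_n(I)\|u_0\|_{H^s},\qquad u_0(r,\cdot)\in\mathcal P_n .$$
We often use the range
$$\frac{d-1}2\,\delta\le\frac1p\le\frac d2\,\delta. \tag{R}$$
It implies $\delta\le1/p<\gamma$ and $3\delta/2\le s\le1$. For $d=3$ its edges are the two families in [5]: the wave line with $s=2/p$, and the Schrödinger line with $s=1/p$. The geometric hypothesis of [5] is:

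**(A1)** $\varphi'/\varphi$ and $1/\varphi$ are bounded on $[1,\infty)$, and the scalar curvature is bounded.

### Previous results

The weight $(\varphi/r)^\gamma$ appears in the work of Banica and Duyckaerts [1] on the radial Schrödinger equation. For the Dirac equation the following is known.

- For $d=3$, bounded $I$ and (A1), Cacciafesta and de Suzzoni [5, Theorem 1.1] give $\mathcal C_n(I)\lesssim\langle n\rangle$. Interpolation improves this to $\langle n\rangle^{2/p+\varepsilon}$ [5, §5].
- Ben-Artzi, Cacciafesta, de Suzzoni and Zhang [2] prove global estimates for $d\ge3$. These lose $k^{5/p+\varepsilon}$ on the mode $\Lambda=k$ and use $\delta+1/p$ derivatives in total. Their hypotheses are verified for $\varphi=r(1+\varphi_1)$ with $\varphi_1\ge0$ and $|\varphi_1|+|r\varphi_1'|+|r^2\varphi_1''|\ll1$.
- Unweighted estimates without angular loss are known locally on compact manifolds [4] and globally on nearly flat backgrounds [6, 10]. They do not give the weighted estimate when $\varphi/r$ is unbounded.

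### New results

**Theorem 1 (the best local constant).** Assume (A1) and (R), and let $m\in\mathbb R$ and $I=(0,T)$ with $0<T<\infty$. Then, uniformly in $n$,
$$\mathcal C_n(I)\approx\langle n\rangle^{\sigma}\,\sup_{r\ge1}\ r^{-\gamma}\Big(1+\frac n{\varphi(r)}\Big)^{\frac\delta2-s}. \tag{1}$$
The bound $\mathcal C_n(I)\lesssim\langle n\rangle^\sigma$ holds even without (A1).

For $n\ge2$, formula (1) gives
$$\mathcal C_n(I)\approx n^{\sigma-\min(s-\delta/2,\ \gamma/a)}\quad\text{if }\varphi\approx r^a\text{ at infinity},\ a>0,$$
$$\mathcal C_n(I)\approx n^\sigma(\log n)^{-\gamma}\quad\text{if }\varphi=\sinh r.$$
So $\sigma$ is the optimal exponent in the class (A1). For $d=3$, the previous bound $n^{1/2+\varepsilon}$ at $(p,q)=(4,4)$ becomes $n^{1/8}$, and the bound $n$ at $(2,6)$ becomes $n^{1/6}$.

For global estimates we consider
$$\|(\varphi/r)^\gamma u\|_{L^p_t(\mathbb R)\,L^q(\varphi^{d-1}dr)\,L^2_\omega}\lesssim\|\Lambda^\nu u_0\|_{H^s}. \tag{2}$$

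**Theorem 2 (global estimates).** Assume $1/p<\gamma$ and
$$\liminf_{r\to\infty}r\varphi'(r)/\varphi(r)>0. \tag{G}$$
Put $A=\limsup_{r\to\infty}\varphi(r)/r\in[0,\infty]$. In (a) and (b), if $m\ne0$, assume also that $2/p\le d\delta$ and that $u_0$ contains only modes $\Lambda=k$ with
$$\frac2p<\frac12+\frac kA. \tag{T}$$

**(a)** If $\varphi'>0$, then (2) holds with $\nu=0$. If also $A<\infty$, it holds with $\nu=\delta-s<0$.

**(b)** If $\varphi'\ge0$, then (2) holds with $\nu=2/p$.

**(c)** If $\varphi'<0$ somewhere, then $\mathcal C_n(\mathbb R)\ge e^{cn}$ for some $c>0$ and all large $n$.

**(d)** Let $m\neq0$, $2/p=d\delta$, $\varphi'\ge0$ and $\varphi/r\to A\in(0,\infty]$. Then (2) fails on every mode that violates (T).

**(e)** Let $m=0$, $\varphi'\approx1$ and $|\varphi''|\lesssim1/r$, and assume (R). Then (2) holds with $\nu=\delta/2-s$.

By Sogge's inequality (recalled in §2) and the Sobolev embedding on the sphere, (2) implies
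$$\mathcal C_n(\mathbb R)\lesssim\langle n\rangle^{\sigma+\nu},\qquad \|(\varphi/r)^\gamma u\|_{L^p(\mathbb R;L^q(M))}\lesssim\|\Lambda^{\gamma+\nu}u_0\|_{H^s}.$$
Here are some consequences.

- Part (a) covers every convex $\varphi$, that is, every spherically symmetric Cartan–Hadamard manifold.
- By Theorem 1, in the range (R), the value $\nu=0$ is optimal on hyperbolic space. The value in (e) is optimal for each metric it covers.
- For $m=0$ and under (G), $\mathcal C_n(\mathbb R)$ is polynomially bounded if and only if $\varphi'\ge0$.
- Condition (T) is automatic if $A<2$. On the nearly flat metrics of [2], the loss $k^{5/p+\varepsilon}$ therefore becomes a gain $k^{\delta-s}$.
- On hyperbolic space, the massive global estimate on the Schrödinger line holds if and only if $p>4$.

We do not treat the non-spherical cross-sections allowed in [2]. For general data on nearly flat metrics, our bounds do not replace those of [6, 10].

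**Methods.** Deducing Strichartz estimates from local smoothing and a radial Sobolev inequality goes back to Vilela [17]; see [8, 9, 11, 15] for Euclidean results with angular regularity. We obtain local smoothing uniformly in $k$ from a monotone quantity of Sonin–Pólya type. Theorem 1 also uses wave packets, in the spirit of Smith [13] and Koch–Tataru [12].

Unless stated otherwise, constants are independent of $n$, $k$ and all energies and scales. An unmarked norm is an $L^2$ norm.

## 2. Reduction to one dimension

We use the standard partial wave decomposition [2, 5, 16]. In the radially parallel frame,
$$\varphi^{k_0}\mathcal D\varphi^{-k_0}=-i(\alpha\cdot\omega)\Big(\partial_r-\frac K\varphi\Big),\qquad K=k_0-\sum_{i<j}\alpha_i\alpha_j(x_i\partial_j-x_j\partial_i).$$
The operator $K$ anticommutes with $\alpha\cdot\omega$, and $\Lambda=|K|$. For $k=k_0+n$, the eigenspace $\mathcal E_k$ of $K$ consists of spinor-valued spherical harmonics of degree $n$. The eigenspace $\mathcal E_{-k}=(\alpha\cdot\omega)\mathcal E_k$ consists of harmonics of degree $n+1$.

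For $Y\in\mathcal E_k$, the operator $\mathcal D$ acts on the spinors $\varphi^{-k_0}\big(f(r)\,i(\alpha\cdot\omega)Y+g(r)Y\big)$ as
$$h=\begin{pmatrix}0&-\partial_r+W\\ \partial_r+W&0\end{pmatrix},\qquad W=\frac k\varphi,$$
acts on $F=(f,g)\in L^2(dr)^2$. Since $k\ge1$, $h$ is essentially self-adjoint on $C_c^\infty(0,\infty)$.

Put $\Omega(E)=\operatorname{sgn}(E)\sqrt{E^2+m^2}$, with $\operatorname{sgn}0=1$. Let $c_k(I)$ be the best constant in
$$\|r^{-\gamma}e^{-it\Omega(h)}F\|_{L^p(I;L^q(dr))}\le c_k(I)\|\langle h\rangle^sF\|.$$

**Lemma 3.** Estimate (2) holds on a given set of modes if and only if $c_k(\mathbb R)\lesssim k^\nu$ on that set. With $k$ ranging over the modes in $\mathcal P_n$,
$$\langle n\rangle^\sigma\min_kc_k(I)\lesssim\mathcal C_n(I)\lesssim\langle n\rangle^\sigma\max_kc_k(I).$$
The constant $c_k(I)$ changes by a bounded factor if $\Omega$ is replaced by $|\Omega|$ or, for bounded $I$, if $m$ is replaced by $0$.

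*Proof.* Let $B$ be $H$ or $\Omega(\mathcal D)$, and let $\Pi_\pm$ be its nonnegative and negative spectral projections. They commute with $\Lambda$ and $\mathcal D^2$. Since $|B|=|H|$,
$$e^{-itB}=e^{-it|H|}\Pi_++e^{it|H|}\Pi_-,\qquad e^{-it|H|}=e^{-itB}\Pi_++e^{itB}\Pi_-.$$
Best constants are invariant under translation of $I$, and $-I$ is a translate of $I$. So $H$, $|H|$ and $\Omega(\mathcal D)$ have comparable best constants. Since $\Omega(h)-h$ is bounded and commutes with $h$, Duhamel's formula removes the mass on bounded intervals.

We have $\gamma+(d-1)/q=k_0$. Expanding in orthonormal bases of the spaces $\mathcal E_k$ and using Minkowski's inequality gives the assertion about (2).

Sogge [14] proved that $\|Y\|_q\lesssim\langle n\rangle^\sigma\|Y\|_2$ for harmonics of degree $n$, and that this is attained up to a constant for each $n$. This gives the upper bound on $\mathcal C_n$.

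An extremal harmonic splits orthogonally as $Y_1+(\alpha\cdot\omega)Y_2$, with $Y_1\in\mathcal E_{k_0+n}$ and $Y_2\in\mathcal E_{k_0+n-1}$. So one of $Y_1,Y_2$ is a nonzero $Y$ with $\|Y\|_q\gtrsim\langle n\rangle^\sigma\|Y\|_2$. Since $Y$ and $(\alpha\cdot\omega)Y$ have equal modulus and opposite parity,
$$\|f\,i(\alpha\cdot\omega)Y+gY\|_{L^q_\omega}\ge\max(|f|,|g|)\|Y\|_q.$$
This gives the lower bound. ∎

Integrate $\operatorname{Re}\,(f'+Wf)\bar f$ over $(0,r)$ and $\operatorname{Re}\,(-g'+Wg)\bar g$ over $(r,\infty)$. Using only $W\ge0$, we get
$$\|F\|_\infty^2\le2\|F\|\|hF\|,\qquad \int W|F|^2\le\|F\|\|hF\|. \tag{3}$$
In particular,
$$\|F\|_q\lesssim\|F\|^{1-\delta}\|hF\|^\delta. \tag{4}$$

## 3. Generalized eigenfunctions

In this section assume (G) and $\varphi'\ge0$. Then $W$ is nonincreasing and goes from $\infty$ to $0$.

Since $W=k/r+O_k(r)$ at the origin, the equation $h\psi=E\psi$ has a regular solution $\psi_E^0=(f,g)\sim(0,r^k)$. It is analytic in $E$ and real for real $E$, and $\psi^0_{-E}=(-f,g)$. The equation reads
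$$f'=-Wf+Eg,\qquad g'=Wg-Ef.$$
Writing $\psi=|\psi|(\sin\vartheta,\cos\vartheta)$, we obtain
$$(\log|\psi|)'=W\cos2\vartheta,\qquad \vartheta'=E-W\sin2\vartheta. \tag{5}$$
Put $N=1$ if $\varphi'>0$ everywhere, and $N=k$ otherwise.

**Lemma 4.** For $E\ne0$, $|\psi_E^0(r)|$ has a finite positive limit as $r\to\infty$, locally uniformly in $E$. Let $\psi_E$ be $\psi^0_E$ divided by this limit. Then:

1. $1/3\le|\psi_E|^2\le3$ wherever $W\le|E|/2$.
2. $\int_{R/2}^{4R}|\psi_E|^2dr\lesssim N^2R$ for all $R>0$.
3. $|\psi_E(r)|\lesssim\exp(-\frac12\int_r^\rho W)$ if $r\le\rho$ and $W(\rho)\ge2|E|$.
4. $|\psi_E(r)|\lesssim\exp(-\int_r^\rho W)$ if $r\le\rho\le1/|E|$.

*Proof.* We may take $E>0$. The functions $a=(g+f)/\sqrt2$ and $b=(g-f)/\sqrt2$ satisfy
$$a'=(E+W)b,\qquad b'=-(E-W)a.$$
Set
$$z=\frac{E-W}{E+W},\qquad G=za^2+b^2.$$
Then $G(0+)=0$ and
$$G'=z'a^2\ge0. \tag{6}$$
Let $r_1<r_0<r_2$ be the largest points where $W$ equals $2E$, $E$ and $E/2$ respectively.

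*The region $r\ge r_2$.* Here $1/3\le z\le1$, $G\le|\psi|^2\le G/z$, and $0\le G'\le(z'/z)G$. Hence $0<G(\infty)<\infty$ and
$$zG(\infty)\le|\psi|^2\le G(\infty)/z.$$
The same holds wherever $W\le E/2$. This proves the existence of the limit and part 1. From now on normalize $G(\infty)=1$, so that $0\le G\le1$ and $\int_0^\infty z'a^2=1$.

*The region $r\le r_1$.* Both $a$ and $b$ are positive near $0$. By their equations they are positive and nondecreasing on $(0,r_0]$. Since $z(r_1)=-1/3$ and $z(r_0)=0$,
$$\tfrac13a(r_1)^2\le\int_{r_1}^{r_0}z'a^2\le1,\qquad b(r_1)^2=G(r_1)+\tfrac13a(r_1)^2\le2.$$
On $(0,r_0]$ we also have $|f|\le g$, so $g'\ge(W-E)g$. Therefore
$$|\psi_E(r)|\lesssim\exp\Big(-\int_r^{r_1}(W-E)\Big),\qquad r\le r_1. \tag{7}$$
This gives part 3.

If $r_1<1/E$, then $\int_{r_1}^{1/E}W\le2$, so $|\psi_E|\lesssim1$ on $[r_1,1/E]$ by (5). Together with (7) and $\int_0^{1/E}E\,dr=1$, this gives part 4.

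*The region $[r_1,r_2]$.* Outside this region $|\psi_E|\lesssim1$, so it remains to prove part 2 here. By (G), $r\varphi'\ge c_0\varphi$ for some $c_0>0$ outside a compact set $J\subset(0,\infty)$. If $\varphi'>0$, we take $J$ empty.

If $[r_1,r_2]$ misses $J$, then on this interval
$$z'=\frac{2E|W'|}{(E+W)^2}\ge\frac{4c_0}{9r},\qquad |\psi_E|^2=G+(1-z)a^2\le1+2a^2.$$
Part 2 follows from $\int z'a^2=1$.

If $[r_1,r_2]$ meets $J$, then $E\approx k$ and $r_2\lesssim1$. On $[r_0,r_2]$ we have $|b|\le1$ and $|a'|\le2E$, so $|\psi_E|\lesssim k$. By monotonicity the same holds on $[r_1,r_0]$. ∎

**Lemma 5.** The map $\mathcal FF(E)=\pi^{-1/2}\int_0^\infty\psi_E\cdot F\,dr$ extends to an isometry into $L^2(\mathbb R)$. For bounded Borel $\Phi$ we have $\mathcal F\Phi(h)=\Phi\mathcal F$. In particular,
$$\Phi(h)F(r)=\pi^{-1/2}\int\Phi(E)\,\mathcal FF(E)\,\psi_E(r)\,dE. \tag{8}$$

*Proof.* We use Carmona's averaging argument [7]. Let $F\in C_c^\infty(0,L)$, and consider $h$ on $(0,L)$ with the self-adjoint boundary condition $f(L)\cos\vartheta_0=g(L)\sin\vartheta_0$. Its resolvent is compact, by (3) near the origin. Its eigenvalues are the solutions of $\vartheta(L,E)\equiv\vartheta_0 \pmod\pi$.

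For the regular solution, $(g\,\partial_Ef-f\,\partial_Eg)'=f^2+g^2$. Hence
$$\partial_E\vartheta(L,E)=|\psi_E^0(L)|^{-2}\int_0^L|\psi_E^0|^2.$$
The average over $\vartheta_0\in[0,\pi)$ of the spectral measures of $F$ is therefore
$$\pi^{-1}|\langle F,\psi^0_E\rangle|^2\,|\psi_E^0(L)|^{-2}\,dE.$$
By finite propagation speed, its Fourier transform equals $\langle e^{-ith}F,F\rangle$ for $|t|<\operatorname{dist}(L,\operatorname{supp}F)$. As $L\to\infty$, these measures thus converge weakly to the spectral measure of $F$ for $h$.

By Lemma 4, the limit is $|\mathcal FF|^2dE$ away from $0$. There is no atom at $0$. Indeed, the zero-energy solution $(e^{-\int W},0)$ is not $L^2$ at the origin, and $(0,e^{\int W})$ is not $L^2$ at infinity. Polarization and density finish the proof. ∎

## 4. Proof of Theorem 2(a)–(d)

### A dyadic estimate

Assume $\varphi'\ge0$. Let $F$ have spectral support in a set $S\subset[-\lambda,\lambda]$ on which $\Omega'\ge v>0$. Put
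$$U=e^{-it\Omega(h)}F,\quad x=R\lambda,\quad J_R=(R/2,4R),\quad \Theta=\sup_{E\in S}R^{-1/2}\|\psi_E\|_{L^2(J_R)}.$$
Apply Plancherel's theorem in $t$, and then the Cauchy–Schwarz inequality in $E$, to (8). Together with unitarity, this gives
$$\|U\|_{L^2_tL^2(J_R)}\lesssim(R/v)^{1/2}\Theta\|F\|,\qquad \|U\|_{L^\infty_tL^2(J_R)}\lesssim\min(1,x^{1/2}\Theta)\|F\|. \tag{9}$$
The same bounds hold for $\lambda^{-1}hU$. Applying (4) after a cutoff to $J_R$, and using Hölder's inequality in $t$, we get
$$\|r^{-\gamma}U\|_{L^p(\mathbb R;L^q(R,2R))}\lesssim\Xi(R,\lambda)\,\langle\lambda\rangle^s\|F\|,$$
where
$$\Xi(R,\lambda)=\frac{\lambda^s}{\langle\lambda\rangle^s v^{1/p}}\;x^{-s}\langle x\rangle^\delta\min\big\{\Theta^{2/p},\ x^{1/2-1/p}\Theta\big\}. \tag{10}$$

Decompose a general $F$ into spectral pieces with $\lambda/2<|E|\le\lambda$, $\lambda\in2^{\mathbb Z}$. If $m=0$, merge all pieces with $\lambda\le1$ into one piece with $\lambda=v=1$. The first factor in (10) is comparable to $1$ for $\lambda\ge1$. For $m\ne0$ and $\lambda<1$ it is comparable to $\lambda^{d\delta-2/p}\le1$.

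Since $p,q\ge2$, an $L^pL^q$ norm is at most the $\ell^2$ sum of the norms over the shells $(R,2R)$, $R\in2^{\mathbb Z}$. By Schur's test, a bound $\Xi(R,\lambda)\le\Xi_0(R\lambda)$ therefore gives
$$c_k(\mathbb R)\lesssim\sum_{x\in2^{\mathbb Z}}\Xi_0(x).$$

### Parts (a) and (b)

For $x\ge1/4$, Lemma 4(2) gives $\Xi\lesssim N^{2/p}x^{\delta-s}$. The exponent $\delta-s=1/p-\gamma$ is negative.

For $x<1/4$ and $\lambda\ge1$, use Lemma 4(4) with $\rho=1/\lambda$. Since $W\ge k_0/r-C$ on $(0,1]$, we get $\Theta\lesssim x^{k_0}$. Hence
$$\Xi\lesssim x^{k_0+1/2-d\delta}=x^{d/q}.$$

The case $x<1/4$, $\lambda<1$ arises only for $m\ne0$. By (T) we can fix $\kappa\in[0,k_0]$ such that $\varepsilon:=\kappa+1/2-2/p>0$ and $W\ge\kappa/r$ for large $r$, uniformly over the permitted modes. Lemma 4(4) gives $\Theta\lesssim x^\kappa\min(1,R)^{k_0-\kappa}$. Thus
$$\Xi\lesssim x^\varepsilon R^{2/p-d\delta}\le x^\varepsilon\quad(R\ge1),\qquad \Xi\lesssim\lambda^\varepsilon R^{d/q}\le x^{\min(\varepsilon,d/q)}\quad(R\le1).$$
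Summing, we obtain $c_k(\mathbb R)\lesssim N^{2/p}$. This proves (b) and the first assertion of (a).

Now let $\varphi'>0$ and $A<\infty$, so that $\varphi\le Br$ for some $B$. Put $c=1/(16B)$. For $x\le ck$, Lemma 4(3) with $\rho=k/(2B\lambda)$ gives
$$\Xi\lesssim x^{1/2-d\delta}\langle x\rangle^\delta\Big(\frac x{2ck}\Big)^{k/(2B)}. \tag{11}$$
For large $k$, the sum of (11) over dyadic $x\le ck$ is exponentially small in $k$. The sum of $x^{\delta-s}$ over $x>ck$ is $O(k^{\delta-s})$. Bounded $k$ are covered by the first assertion, so (a) follows.

### Part (c)

Choose $\rho_2$ with $\varphi'(\rho_2)<0$, and then $\rho_1>0$ small. The maximum $\varphi_*$ of $\varphi$ on $[\rho_1,\rho_2]$ exceeds both endpoint values.

On first components, $h^2$ acts as $-\partial_r^2+W^2-W'$, and $W^2-W'=k^2/\varphi^2+O(k)$ on this interval. The lowest Dirichlet eigenvalue there is $E^2=k^2(\varphi_*^{-2}+o(1))$. In fixed neighbourhoods of the endpoints, the potential exceeds $E^2$ by a positive multiple of $k^2$. By the standard Agmon estimate, the normalized eigenfunction is $O(e^{-ck})$ in $H^1$ on smaller neighbourhoods.

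Cutting it off gives $F\in C_c^\infty(\rho_1,\rho_2)$ with $\|F\|=1$ and $\|(h^2-E^2)F\|\lesssim e^{-ck}$. Let $F_1$ be its spectral projection onto $|h^2-E^2|\le e^{-ck/2}$. Then $\|F-F_1\|\to0$ and $\|\langle h\rangle^sF_1\|\lesssim k^s$. Uniformly for $|t|\le e^{ck/4}$,
$$e^{-it|\Omega(h)|}F_1=e^{-it|\Omega(E)|}F+o_{L^2}(1).$$
Hölder's inequality on $(\rho_1,\rho_2)$ gives $c_k(\mathbb R)\gtrsim k^{-s}e^{ck/(4p)}$. Now apply Lemma 3.

### Part (d)

Here $k$ is fixed and constants may depend on it. Let $\lambda\le1$ and $E\in[\lambda/2,\lambda]$. Since $W\lesssim1/r$, Lemma 4(1) and (5) give $|\psi_E(1/\lambda)|\gtrsim1$. By (5) we also have $0\le\vartheta\le Er\le1$ for $r\le1/\lambda$. So the second component of $\psi_E$ satisfies
$$g_E(r)\gtrsim\exp\Big(-\int_r^{1/\lambda}W\Big),\qquad r\le1/\lambda.$$

Take $F=\mathcal F^*(\lambda^{-1/2}1_{[\lambda/2,\lambda]})$, so that $\|\langle h\rangle^sF\|\lesssim1$. For $|t|\le|m|\lambda^{-2}$, the phase $t\Omega(E)$ varies by at most $1/2$ on $[\lambda/2,\lambda]$. For these $t$ and $r\le1/\lambda$,
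$$|e^{-it\Omega(h)}F(r)|\gtrsim\lambda^{1/2}\exp\Big(-\int_r^{1/\lambda}W\Big).$$
Substituting $r=y/\lambda$ and using $2/p=d\delta$, we get
$$c_k(\mathbb R)\gtrsim\Big\|y^{-\gamma}\exp\Big(-\int_{y/\lambda}^{1/\lambda}W\Big)\Big\|_{L^q(0,1)}.$$
Let $\lambda\to0$. Fatou's lemma gives $c_k(\mathbb R)\gtrsim\|y^{k/A-\gamma}\|_{L^q(0,1)}$. This is infinite when $k/A\le\gamma-1/q=2/p-1/2$. ∎

## 5. A wave packet estimate

Write $\|F\|_{a,\mu}=\|(1+\mu^2-\partial_r^2)^{a/2}F\|_{L^2(\mathbb R)}$. Consider a smooth $W$ with
$$W\approx\mu,\qquad |W'|+|W''|\lesssim\mu. \tag{12}$$
If (12) holds on the support of $F$, then (3) gives
$$\|F\|_{1,\mu}\approx\|F\|+\|hF\|. \tag{13}$$

**Lemma 6.** Suppose (12) holds on $\mathbb R$ for some $\mu>0$, and let $h$ act on $L^2(\mathbb R)^2$. If $1/p\ge\delta$ and $I$ is bounded, then, uniformly in $\mu$,
$$\|e^{-ith}F\|_{L^p(I;L^q)}\lesssim\langle\mu\rangle^{-\delta}\|F\|_{3\delta/2,\mu}.$$

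*Proof.* For $\mu\le1$, use (13), interpolation and the Sobolev embedding. So let $\mu\ge1$. We may assume $p=1/\delta$, so that $p>2$. We may also assume $I=[0,t_0]$ with $t_0$ small and fixed.

**Step 1: frequency localization.** Put $U=e^{-ith}F$ and $\Box=\partial_t^2-\partial_r^2+W^2$. Let $P_\lambda$, $\lambda\in\mu2^{\mathbb N_0}$, be Littlewood–Paley multipliers localizing to $\mu+|\xi|\approx\lambda$.

On $L^2$ we have $\|[W,P_\lambda]\|\lesssim\mu/\lambda$ and $\|[W^2,P_\lambda]\|\lesssim\mu$. Also $h^2=-\partial_r^2+W^2\mp W'$. So each component $f$ of $P_\lambda U$ satisfies, on $I$,
$$\|f\|+\lambda^{-1}\|\partial_tf\|+\lambda^{-1}\|\Box f\|\lesssim\mathcal N_\lambda:=\|P_\lambda F\|+(\mu/\lambda)\|F\|.$$
Since $3\delta<2$, we have $\sum_\lambda\lambda^{3\delta}\mathcal N_\lambda^2\lesssim\|F\|^2_{3\delta/2,\mu}$. By the Littlewood–Paley inequality, it suffices to prove
$$\|f\|_{L^p(I;L^q)}\lesssim w^{-\delta}\mathcal N_\lambda,\qquad w=\mu\lambda^{-3/2}. \tag{14}$$
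If $w\lambda$ is bounded, this is Bernstein's inequality. Assume therefore that $w\lambda$ is large.

**Step 2: packets.** Fix a Schwartz function $\Gamma$ with $\|\Gamma\|=1$ and Fourier support in $[-1,1]$. For $\zeta=(y,\eta)$ put
$$\Gamma_\zeta(r)=w^{-1/2}e^{i\eta(r-y)}\Gamma((r-y)/w).$$
Plancherel's theorem in $\eta$ gives
$$f=\frac1{2\pi}\int\langle f,\Gamma_\zeta\rangle\Gamma_\zeta\,d\zeta,\qquad \int|\langle f,\Gamma_\zeta\rangle|^2d\zeta\lesssim\|f\|^2. \tag{15}$$
The inequality remains true for windows that depend on $y$ and are dominated by a fixed $L^2$ function.

Put $\tau(\zeta)=(\eta^2+W(y)^2)^{1/2}$. The coefficients $\langle f,\Gamma_\zeta\rangle$ vanish outside a set $\Sigma=\{C^{-1}\lambda\le\tau\le C\lambda\}$.

For $\zeta\in\Sigma$ let $e=\pm\tau(\zeta)$, and let $\zeta(t)$ be the Hamilton flow
$$\dot y=\eta/e,\qquad \dot\eta=-WW'(y)/e.$$
It preserves $e$, $\Sigma$ and Lebesgue measure. Define
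$$\Phi_\zeta^\pm(t)=\exp\Big(i\int_0^t(\eta\dot y-e)\,dt'\Big)\,\Gamma_{\zeta(t)}.$$

Write $X=r-y(t)$ and $D=-i\partial_X$. On the envelope of a packet, $-i\partial_r$ acts as $\eta+D$. Likewise $i\partial_t$ acts as $e+Q+i\partial_t$, where
$$Q=\dot yD-\dot\eta X=\big(\eta D+WW'(y)X\big)/e.$$
Our envelope does not depend on $t$, so $-\Box$ acts on it as
$$(e+Q)^2+i\dot Q-(\eta+D)^2-W(y+X)^2=Q^2-D^2+i\dot Q-\mathcal R_y(X).$$
Here $\mathcal R_y$ is the second-order Taylor remainder of $W^2$, and $|\mathcal R_y(X)|\lesssim\mu^2X^2$.

Along the flow,
$$0\le1-\dot y^2\lesssim\mu^2/\lambda^2,\qquad |\ddot y|\lesssim\mu^2/\lambda^2,\qquad |\dot\eta|+|\ddot\eta|\lesssim\mu^2/\lambda.$$
On the envelope, $D$ has size $w^{-1}$ and $X$ has size $w$. The term $(1-\dot y^2)D^2$ has size $\mu^2\lambda^{-2}w^{-2}=\lambda$. Each other term has size at most a constant times one of $\mu^2/\lambda$, $\mu^2w^2$, $w^{-1}$, $\mu w$, and these are all $O(\lambda)$. Hence $\lambda^{-1}\Box\Phi_\zeta^\pm$ is bounded in $L^2$ and satisfies the inequality in (15), with $\zeta$ restricted to $\Sigma$.

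**Step 3: representation of $f$.** Define
$$c_\pm(t,\zeta)=\frac1{2e}\Big(\langle i\partial_tf,\Phi^\pm_\zeta\rangle+\langle f,i\partial_t\Phi_\zeta^\pm\rangle\Big).$$
Then
$$\partial_tc_\pm=\frac i{2e}\big(\langle\Box f,\Phi^\pm_\zeta\rangle-\langle f,\Box\Phi^\pm_\zeta\rangle\big).$$
By Step 2,
$$\|c_\pm(t)\|_{L^2(\Sigma)}+\|\partial_tc_\pm(t)\|_{L^2(\Sigma)}\lesssim\mathcal N_\lambda. \tag{16}$$

Put $T_\pm(t)c=\int_\Sigma c(\zeta)\Phi^\pm_\zeta(t)\,d\zeta$. In $T_\pm(t)c_\pm(t)$ change variables to $\zeta(t)$, and add the two signs. The terms containing $\partial_tf$ cancel, and we get
$$\sum_\pm T_\pm(t)c_\pm(t)=2\pi f+\int_\Sigma\big\langle f,\ \tau^{-2}(\eta D+WW'(y)X)\Gamma_\zeta\big\rangle\,\Gamma_\zeta\,d\zeta,$$
where $D$ and $X$ act on the envelope.

By (15) and its dual, the last integral has $L^2$ norm $O((w\lambda)^{-1}\mathcal N_\lambda)$. Its frequencies are $O(\lambda)$. By Bernstein's inequality, its $L^q$ norm is
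$$\lesssim\lambda^\delta(w\lambda)^{-1}\mathcal N_\lambda\le w^{-\delta}\mathcal N_\lambda.$$
Write $c_\pm(t)=c_\pm(0)+\int_0^t\partial_tc_\pm$. By (16) and Minkowski's inequality, (14) reduces to
$$\|T_\pm(t)c\|_{L^p(I;L^q)}\lesssim w^{-\delta}\|c\|_{L^2(\Sigma)}. \tag{17}$$

**Step 4: dispersion.** In the variables $(y/w,w\eta)$, the Hessian of $\tau$ is bounded on $\Sigma$. Moreover $\tau_{\eta\eta}=W^2/\tau^3\approx w^2$. The variational equations therefore give
$$|\partial y(t)/\partial\eta|\approx w^2|t|,\qquad |t|\le t_0.$$
For fixed $y$, the slice of $\Sigma$ consists of at most two intervals. By invariance under the flow, the kernel of $T_\pm(t)T_\pm(t')^*$ is bounded by
$$\frac1w\int_\Sigma\Big|\Gamma\Big(\frac{r-y(t-t')}w\Big)\Gamma\Big(\frac{r'-y}w\Big)\Big|\,d\eta\,dy\lesssim\frac1{w|t-t'|}.$$
This operator is also bounded on $L^2$, by (15). Its $L^{q'}\to L^q$ norm is thus $\lesssim(w|t-t'|)^{-2\delta}$. Since $2\delta=2/p<1$, the Hardy–Littlewood–Sobolev inequality gives (17). ∎

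We will use a local version on the half-line. Suppose (12) holds on a fixed neighbourhood of an interval supporting a cutoff $\chi$, and let $U=e^{-ith}F$. Extend $W$ from that interval to $\mathbb R$, preserving (12). We have $(i\partial_t-h)\chi U=-[h,\chi]U$, and $[h,\chi]$ is $\chi'$ times a constant unitary matrix.

Apply Lemma 6 and Duhamel's formula, and average over the initial time in $I$. For $a\ge3\delta/2$ this gives
$$\|\chi U\|_{L^p(I;L^q)}\lesssim\langle\mu\rangle^{\delta/2-a}\Big(\int_I\|\chi U\|_{a,\mu}^2+\|\chi'U\|_{a,\mu}^2\,dt\Big)^{1/2}. \tag{18}$$

## 6. Proof of Theorem 2(e)

Here $W\approx k/r$ and $r|W'|+r^2|W''|\lesssim W$. These conditions are invariant under the scaling $W\mapsto RW(R\,\cdot)$. By (a), we may assume that $k$ is large.

For $\lambda\in2^{\mathbb Z}$, let $F_\lambda$ be the spectral piece of $F$ with $\lambda/2<|E|\le\lambda$, and put $U_\lambda=e^{-ith}F_\lambda$. Let $x_0\approx k$ be a power of two, with $x_0/k$ sufficiently large. We split the pairs $(R,\lambda)$ according to $x=R\lambda$.

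**The range $x\le ck$.** By (11), its contribution is exponentially small in $k$.

**The range $ck<x<x_0$.** Rescale to $R=1$. Apply (18) with $\mu=k$ and $a=1$ on unit time intervals, and sum the squares using (9) and (13). Scaling back gives
$$\|r^{-\gamma}U_\lambda\|_{L^p(\mathbb R;L^q(R,2R))}\lesssim R^{-s}k^{\delta/2}\|F_\lambda\|\approx k^{\delta/2-s}\lambda^s\|F_\lambda\|.$$
There are $O(1)$ such values of $x$, so Schur's test applies.

**The range $x\ge x_0$.** We must estimate $\sum_\lambda1_{r\ge x_0/\lambda}\,r^{-\gamma}U_\lambda$. The summands have time frequencies of size $\lambda$. By the $L^q$-valued Littlewood–Paley inequality in $t$ [3], the $L^pL^q$ norm of the sum is bounded by a constant times the $\ell^2$ sum of the norms.

We have $\gamma-(1/p+\delta/2)=s-3\delta/2\ge0$. After rescaling to $\lambda=1$, it therefore suffices to show
$$\|1_{r\ge x_0}\,r^{-1/p-\delta/2}U_1\|_{L^pL^q}\lesssim k^{-\delta}\|F_1\|. \tag{19}$$
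By symmetry we consider only $E>0$. We may assume $W\le1/8$ for $r\ge x_0$. Put
$$\xi=\sqrt{E^2-W^2},\qquad S(E,r)=\int_{x_0}^r\xi.$$
In the notation of Lemma 4, $Z=b+i\sqrt z\,a$ satisfies $Z'=i\xi Z+i(\sqrt z)'a$. Hence
$$\psi_E=\sum_\pm e^{\pm iS}B_\pm(E,r),\qquad |B_\pm|\lesssim1,\quad|\partial_rB_\pm|\lesssim|W'|.$$
Write $B_\pm(E,r)=B_\pm(E,x_0)+\int_{x_0}^\infty1_{\rho\le r}\,\partial_\rho B_\pm(E,\rho)\,d\rho$, and note that $\int_{x_0}^\infty|W'|\le1$. By (8) and Minkowski's inequality, it suffices to prove the analogue of (19) for
$$Tc(t,r)=\int e^{i(S(E,r)-tE)}\chi(E)c(E)\,dE,$$
where $\chi\in C_c^\infty(1/4,2)$ is real. The other sign follows by conjugation and time reversal.

The kernel of $TT^*$ is
$$\mathcal K=\int e^{i\Psi}\chi^2\,dE,\qquad \Psi=\int_{r'}^r\xi-(t-t')E.$$
Put $\Delta=r-r'-(t-t')$ and $\ell=|\int_{r'}^rW^2|\approx k^2|r-r'|/(rr')$. Then
$$\Psi_E=\Delta+O(\ell),\qquad|\Psi_{EE}|\approx\ell,\qquad|\Psi_{EEE}|\lesssim\ell.$$
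Van der Corput's lemma and two integrations by parts give, for some $C_1$,
$$|\mathcal K|\lesssim\ell^{-1/2}\ \text{ always},\qquad |\mathcal K|\lesssim\langle\Delta\rangle^{-2}\ \text{ if }|\Delta|\ge C_1\ell. \tag{20}$$
Since $x_0/k$ is large, $C_1\ell\le\min(|r-r'|,r,r')$.

For dyadic $R\ge x_0$ let $T_R=1_{[R,2R)}T$. Taking $t=t'$ in (20) gives $\|T_R\|_{L^2\to L^\infty L^2}\lesssim1$. Plancherel's theorem gives $\|T_R\|_{L^2\to L^2L^2}\lesssim R^{1/2}$. We claim also that, for $r'\in[R',2R')$,
$$\int\sup_{r\in[R,2R)}|\mathcal K|\,dt\lesssim Rk^{-1}\min(R,R')^{1/2}. \tag{21}$$

- Suppose $1/2\le R/R'\le2$. If $|t-t'|\le2|r-r'|$, then $|t-t'|\lesssim R$ and $|\mathcal K|\lesssim Rk^{-1}|t-t'|^{-1/2}$. Otherwise $|\mathcal K|\lesssim\langle t-t'\rangle^{-2}$.
- For the other ratios, $\ell\approx k^2/\min(R,R')$. Use $|\mathcal K|\lesssim\ell^{-1/2}$ when $|t-t'+r'|\le4R$. Otherwise $|\mathcal K|\lesssim\langle t-t'+r'\rangle^{-2}$.

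Integrating, and using $R\ge k$, proves (21). Schur's test, with (21) and its symmetric version, gives
$$\|T_RT_{R'}^*\|_{L^2L^1\to L^2L^\infty}\lesssim k^{-1}(RR')^{1/2}\min(R,R')^{1/2}.$$

Put $\widetilde T_R=k^\delta R^{-1/p-\delta/2}T_R$. We have proved
$$\|\widetilde T_R\widetilde T_{R'}^*\|_{L^{p'}L^{q'}\to L^pL^q}\lesssim\min(R/R',R'/R)^{\delta/2}$$
for $(p,q)=(\infty,2)$, $(2,2)$ and $(2,\infty)$. By interpolation it holds whenever $\delta\le1/p\le1/2$. Schur's test in $R,R'$ and duality now give
$$\sum_R\|\widetilde T_Rc\|_{L^pL^q}^2\lesssim\|c\|^2.$$
This proves (19) and completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 1

By Lemma 3 we may take $m=0$, and (1) reduces to
$$c_k(I)\approx\mathcal M_k:=\sup_{\rho\ge1}\rho^{-\gamma}\langle k/\varphi(\rho)\rangle^{\delta/2-s}.$$
Note that $\mathcal M_k\gtrsim k^{\delta/2-s}$.

The scalar curvature equals
$$-2(d-1)\frac{\varphi''}\varphi+(d-1)(d-2)\frac{1-\varphi'^2}{\varphi^2}.$$
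So (A1) gives $|\varphi'|+|\varphi''|\lesssim\varphi$ away from the origin. Consequently, on intervals of bounded length away from the origin, (12) holds with $\mu=k/\varphi(\rho)$, where $\rho$ is any point of the interval. Write $U=e^{-ith}F$.

**Upper bound near the origin.** Since $\varphi-r=O(r^3)$, we can cut off $\varphi-r$ at a small scale $r_*$. This gives a warping function $\tilde\varphi$ that equals $\varphi$ on $[0,2r_*]$ and satisfies the hypotheses of Theorem 2(e). Let $\tilde h$ be its radial operator.

Let $\chi_0$ equal $1$ on $[0,r_*]$ and be supported in $[0,2r_*)$. The maps $\chi_0$ and $[h,\chi_0]$ are bounded from $\operatorname{dom}\langle h\rangle^a$ to $\operatorname{dom}\langle\tilde h\rangle^a$ for $0\le a\le1$, uniformly in $k$. This is clear for $a=0$. For $a=1$ it follows from the product rule and (13), and the other cases follow by interpolation. Duhamel's formula and Theorem 2(e) give
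$$\|r^{-\gamma}\chi_0U\|_{L^p(I;L^q)}\lesssim k^{\delta/2-s}\|\langle h\rangle^sF\|.$$

This step does not use (A1). Since $s>\delta$, inequality (4) and a dyadic spectral decomposition give $\|U(t)\|_q\lesssim\|\langle h\rangle^sF\|$. Hence $c_k(I)\lesssim1$ for every $\varphi$, which is the last assertion of the theorem.

**Upper bound away from the origin.** Choose equally spaced translates $\chi_j$ of a fixed cutoff, centred at points $\rho_j$ and supported in $(r_*/2,\infty)$, such that the sets $\{\chi_j=1\}$ cover $[r_*,\infty)$. Put $\mu_j=k/\varphi(\rho_j)$. Then
$$\sum_j\big(\|\chi_jF\|_{a,\mu_j}^2+\|\chi_j'F\|_{a,\mu_j}^2\big)\lesssim\|\langle h\rangle^aF\|^2,\qquad0\le a\le1.$$
This follows from bounded overlap for $a=0$, from (13) for $a=1$, and by interpolation in between. Applying (18) with $a=s$, we get
$$\sum_j\rho_j^{-2\gamma}\|\chi_jU\|^2_{L^p(I;L^q)}\lesssim\mathcal M_k^2\|\langle h\rangle^sF\|^2.$$
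Thus $c_k(I)\lesssim\mathcal M_k$.

**Lower bound.** Fix $\rho\ge1$ and put $\mu=k/\varphi(\rho)$. Let $\mu_0$ be a large constant.

If $\mu\le\mu_0$, let $F$ be a translate of a fixed normalized bump, supported in $|r-\rho|\le1/2$. Then $\|hF\|\lesssim1$, so $\|U(t)-F\|\le1/2$ for a fixed short time. Hence $c_k(I)\gtrsim\rho^{-\gamma}$.

If $\mu>\mu_0$, take the packet $\Phi=\Phi^+_{(\rho,0)}$ from Lemma 6, with $\lambda=\mu$ and $w=\mu^{-1/2}$, but with a normalized window $\Gamma\in C_c^\infty(-1,1)$. For $|t|\le1/4$ it is supported in an interval $J_t\subset[\rho-\frac12,\rho+\frac12]$ of length $2\mu^{-1/2}$. The computation in Step 2 did not use the Fourier support of $\Gamma$, so $\|\Box\Phi\|\lesssim\mu$.

With $e=W(\rho)$, put $\widetilde U=e^{-1}(i\partial_t+h)(\Phi,0)$. Its first component is $\Phi+O_{L^2}(\mu^{-1/2})$, and
$$(i\partial_t-h)\widetilde U=-e^{-1}\big((\Box-W')\Phi,\,0\big)=O_{L^2}(1).$$
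Let $F=\widetilde U(0)$. Then $\|F\|\lesssim1$ and $\|hF\|\lesssim\mu$, so $\|\langle h\rangle^sF\|\lesssim\mu^s$.

By Duhamel's formula, $\|U(t)\|_{L^2(J_t)}\ge1/2$ for a fixed short time. For those times Hölder's inequality gives $\|U(t)\|_{L^q(J_t)}\gtrsim\mu^{\delta/2}$. Therefore
$$c_k(I)\gtrsim\rho^{-\gamma}\mu^{\delta/2-s}.$$
Taking the supremum over $\rho$ gives $c_k(I)\gtrsim\mathcal M_k$. ∎
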